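# Anisotropic micropolar fluids subject to a uniform microtorque: the major-axis rule

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider a viscous incompressible micropolar fluid on the three-torus, driven by a uniform microtorque, whose microinertia has an arbitrary anisotropic spectrum. We prove that a state of uniform spin is stable exactly when the microstructure spins about an axis of largest inertia. For every $s>3/2$, data that are bounded in $H^{s-1}\times H^s$ and have small energy launch global solutions which converge, in that same space, to such a state. Higher regularity is propagated with bounds uniform in time and without further smallness. The threshold $3/2$ and the decay rates of the misalignment are optimal.

This strengthens a theorem of Remond-Tiedrez and Tice, which treats axisymmetric oblate microstructure, requires smallness in $H^{2M}\times H^{2M+1}$ with $M\ge4$, and allows the top norm of the microinertia to grow.

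## 1. Introduction

### 1.1. Description of the model

In Eringen's theory [6], a fluid with velocity $u$ and pressure $p$ carries at each point a rigid microstructure with angular velocity $\omega$ and microinertia tensor $J$. On $\mathbb T^3=\mathbb R^3/\mathbb Z^3$, under the microtorque $\tau e_3$, the equations are

$$\partial_tu+u\cdot\nabla u=(\mu+\kappa/2)\Delta u+\kappa\nabla\times\omega-\nabla p,\qquad \nabla\cdot u=0,\tag{1.1a}$$

$$J(\partial_t\omega+u\cdot\nabla\omega)+\omega\times J\omega=\kappa\nabla\times u-2\kappa\omega+(\tilde\alpha-\tilde\gamma)\nabla(\nabla\cdot\omega)+\tilde\gamma\Delta\omega+\tau e_3,\tag{1.1b}$$

$$\partial_tJ+u\cdot\nabla J=[\Omega,J],\tag{1.1c}$$

where $\Omega v=\omega\times v$.

**Definition 1.1 (Standing assumptions).** The constants $\mu,\kappa,\tilde\alpha,\tilde\gamma,\tau$ are positive and $u$ has mean zero. We fix $0<\lambda_1\le\lambda_2\le\lambda_3$ with $\lambda_1<\lambda_3$. The microinertia takes values in the compact manifold $\mathcal J$ of symmetric matrices with these eigenvalues.

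Let $w=\tau/(2\kappa)$, and let $R(t)$ be the rotation about $e_3$ through the angle $wt$. Suppose that $J_*:\mathbb T^3\to\mathcal J$ satisfies $J_*e_3=\lambda_ie_3$. Then

$$u=0,\qquad\omega=we_3,\qquad J=R(t)J_*(x)R(t)^T$$

solves (1.1). We call this solution the *spinning state* with profile $J_*$, and a *major-axis* state if $\lambda_i=\lambda_3$.

In the oblate case $\lambda_1=\lambda_2=\lambda<\nu=\lambda_3$, the only major-axis state is the equilibrium $J_{eq}=\operatorname{diag}(\lambda,\lambda,\nu)$. In the oblong case $\lambda_2=\lambda_3$ and the triaxial case $\lambda_1<\lambda_2<\lambda_3$, the major-axis states form an infinite-dimensional family of time-periodic solutions.

### 1.2. Summary of techniques and difficulties

We write $\theta=\omega-we_3$ and $U=(u,\theta)$. We measure the misalignment of the microstructure by

$$z=Se_3,\qquad S=w(\lambda_3I-J)^{1/2}.$$

Thus $|z|^2=w^2(\lambda_3-J_{33})$, and the energy

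$$E=\frac12\int_{\mathbb T^3}|u|^2+J\theta\cdot\theta+|z|^2$$

vanishes exactly on major-axis states. For every spectrum, $(U,z)$ solves a system with skew-symmetric coupling.

There are two main difficulties. First, $z$ is damped only at rate about $|k|^{-2}$ at frequency $k$, and the coefficients of the system are neither small nor asymptotically constant. Second, a direct $H^s$ bound for (1.1c) requires $\theta\in L^1_tH^s$, which such weak damping just fails to provide. We handle the first by showing that all commutators with the coefficients are of lower order or integrable in time. We handle the second with a bounded time-dependent Fourier multiplier, which acts on frequency $k$ at times comparable to $|k|^2$.

### 1.3. Statement of the main results

Let $\|\cdot\|_r$ denote the norm of $H^r(\mathbb T^3)$. For $s>3/2$, let $X^s$ be the set of $(U,J)\in H^{s-1}\times H^s$ with $u$ divergence-free and of mean zero and with $J$ valued in $\mathcal J$. Sizes and distances in $X^s$ are measured by $\|(U,J)\|_{X^s}=\|U\|_{s-1}+\|J\|_s$. An *$X^s$-solution* is a solution that is continuous in time with values in $X^s$ and has $U\in L^2_tH^s\cap H^1_tH^{s-2}$ on bounded intervals. We set

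$$d_s=\|U_0\|_{s-1}+\|z_0\|_s.$$

**Theorem 1.2 (Global well-posedness and decay).** *For all $s_0>3/2$ and $B>0$ there is $\varepsilon>0$ with the following property. If $(U_0,J_0)\in X^{s_0}$ satisfies*

$$\|(U_0,J_0)\|_{X^{s_0}}\le B\quad\text{and}\quad E(0)\le\varepsilon,$$

*then (1.1) has a unique global $X^{s_0}$-solution. If the data lie in $X^s$ for some $s\ge s_0$, with a norm of any size, then it is an $X^s$-solution and the following hold.*

1. *We have $\sup_t\|J(t)\|_s\le C$ and*
$$\sup_{t\ge0}\big(\|U\|_{s-1}^2+\|z\|_s^2\big)+\int_0^\infty\big(\|U\|_s^2+\|z\|_{s-1}^2\big)\,dt\le Cd_s^2.$$
2. *For $t\ge1$ and $0\le r\le s$,*
$$\|U(t)\|_r+\|z(t)\|_r\le Cd_s\,t^{-(s-r)/2}.$$
3. *There is a major-axis profile $J_\infty\in H^s$ such that $\|J(t)-R(t)J_\infty R(t)^T\|_s\to0$ as $t\to\infty$.*

*The constant $C$ depends only on the physical constants, $s_0$, $s$, $B$, and an upper bound for $\|(U_0,J_0)\|_{X^s}$.*

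To compare with [13], let $\mathcal E_{\rm low},\mathcal E_{\rm high},\mathcal F_{\rm high},\mathcal D_{\rm high}$ be the functionals denoted $\mathcal E_{\rm low},\mathcal E_M,\mathcal F_M,\mathcal D_M$ in Section 3 of that paper.

**Corollary 1.3 (The oblate case).** *Suppose $\lambda_1=\lambda_2$ and let $K=J-J_{eq}$. Then the estimates of Theorem 1.2 hold with $K$ in place of $z$, and $\|K(t)\|_s\to0$. In particular, for integers $M\ge4$ and $(U_0,K_0)$ small in $H^{2M}\times H^{2M+1}$,*

$$\sup_{t\ge0}\Big((1+t)^{2M-1}\mathcal E_{\rm low}+\mathcal E_{\rm high}+\mathcal F_{\rm high}\Big)+\int_0^\infty\mathcal D_{\rm high}\le C\big(\|U_0\|_{2M}^2+\|K_0\|_{2M+1}^2\big).\tag{1.2}$$

Next we decide the stability of every spinning state.

**Theorem 1.4 (The major-axis rule).** *Let $s>3/2$ and consider a spinning state with profile $J_*\in H^s$.*

1. *If it is a major-axis state, then it is Lyapunov stable in $X^s$.*
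2. *Otherwise there are $\epsilon>0$ and smooth data, arbitrarily close to $(0,J_*)$ in $X^s$, whose solutions reach $X^s$-distance $\epsilon$ from the spinning state in finite time.*

Finally, neither the threshold nor the rates for $z$ in Theorem 1.2 can be improved.

**Theorem 1.5 (Sharpness).** *Let $J_*=\operatorname{diag}(\lambda_1,\lambda_2,\lambda_3)$.*

1. *There are smooth data $(0,J_0^j)$, with $J_0^j$ bounded in $H^{3/2}$ and $J_0^j\to J_*$ in $H^r$ for all $r<3/2$, such that $\|z(t)\|_{L^\infty}^2=w^2(\lambda_3-\lambda_1)$ for as long as $J$ is continuous in $(t,x)$. Hence Theorem 1.2 fails for $s_0\le3/2$.*
2. *Let $s>3/2$. There is $c>0$ such that, for all small $\eta>0$ and all $t\ge1$, some smooth datum within $X^s$-distance $\eta$ of $(0,J_*)$ yields $\|z(t)\|_r\ge c\eta\,t^{-(s-r)/2}$ for $0\le r\le s$.*
3. *In the oblate case, every solution given by Theorem 1.2 with smooth $U_0$ satisfies*
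$$\sup\{\ell:E(t)=O(t^{-\ell})\}=\sup\{s:J_0\in H^s\}.$$

### 1.4. Previous work

Most of the mathematical literature concerns scalar microinertia; see [5, 10, 15]. The closest works are two papers of Remond-Tiedrez and Tice. Both assume an inertial axis of symmetry, and we know of no later improvement of either.

In [13] they prove asymptotic stability of the oblate equilibrium for data small in $H^{2M}\times H^{2M+1}$, $M\ge4$. The estimate they establish is (1.2) with the weight $(1+t)^{2M-2}$ and with $\mathcal F_{\rm high}/(1+t)$ in place of $\mathcal F_{\rm high}$. The norm $\|K\|_{2M+1}$ is thus allowed to grow, and stability holds with a loss of derivatives. They record the rate $t^{-(2M-4)}$ for $\|K\|_0^2$, where Corollary 1.3 gives $t^{-(2M+1)}$.

In [12] they prove that the oblong equilibrium is unstable in $L^2$, which for that state is stronger than Theorem 1.4(2). They also conjecture that the periodic states are unstable in the oblate case, and that the major-axis states are globally attracting in both axisymmetric cases. Theorem 1.4 proves the first statement in $X^s$, and Theorem 1.2 proves a local form of the second. Theorem 1.5(1) is a topological obstruction to global attraction in the uniform norm. We do not address global attraction in weaker topologies.

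Several of our tools are borrowed.

- The energy identity (2.3) is from [12]. Reading the damping of the misalignment off (1.1b) is from [13], and Appendix A extends the rigidity estimate proved there.
- Interpolating between two tiers of estimates is the method of Guo and Tice [7]. Cross terms and time weights are standard for systems of regularity-loss type [8].
- The multiplier in Proposition 4.2 is a Fourier-side version of Alinhac's ghost weight [1], a device used for instance in [3]. Here it does the work usually done by Chemin–Lerner norms [4].
- The time-weighted uniqueness argument is modelled on those for inhomogeneous fluids, such as [9]. The instability argument is of Chetaev–LaSalle type.

A characterization of data by decay rates, in the spirit of Theorem 1.5(3) but for other systems, appears in [14].

## 2. Strategy and difficulties

### 2.1. Perturbative formulation

Let $D_t=\partial_t+u\cdot\nabla$, let $\mathbb P$ be the Leray projector, and define $\mathcal L=(\mathcal L_1,\mathcal L_2)$ by

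$$\mathcal L_1U=-(\mu+\tfrac\kappa2)\Delta u-\kappa\nabla\times\theta,\qquad\mathcal L_2U=-\kappa\nabla\times u+2\kappa\theta-(\tilde\alpha-\tilde\gamma)\nabla(\nabla\cdot\theta)-\tilde\gamma\Delta\theta.$$

Since $u$ is divergence-free with mean zero,

$$\int\mathcal LU\cdot U=\mu\|\nabla u\|_0^2+2\kappa\|\tfrac12\nabla\times u-\theta\|_0^2+\tilde\alpha\|\nabla\cdot\theta\|_0^2+\tilde\gamma\|\nabla\times\theta\|_0^2\ge c\|U\|_1^2.\tag{2.1}$$

Because the spectrum is fixed, $S$ and $J^{-1}$ are fixed polynomials in $J$. In particular $D_tS=[\Omega,S]$. Put

$$b=e_3\times Sz=-w^2e_3\times Je_3,\qquad\beta=J^{-1}b.$$

Expanding $\omega\times J\omega$ and using $\omega\times e_3=\theta\times e_3$, we obtain

$$\partial_tu+\mathbb P(u\cdot\nabla u)+\mathcal L_1U=0,\tag{2.2a}$$

$$JD_t\theta+\omega\times J\theta+w\,\theta\times Je_3+\mathcal L_2U=b,\tag{2.2b}$$

$$D_tz-\omega\times z=S(e_3\times\theta).\tag{2.2c}$$

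We have $\frac12[\Omega,J]\theta\cdot\theta=(\omega\times J\theta)\cdot\theta$ and $b\cdot\theta+S(e_3\times\theta)\cdot z=0$. Testing (2.2) with $(u,\theta,z)$ therefore gives

$$\frac{dE}{dt}+\int\mathcal LU\cdot U=0.\tag{2.3}$$

### 2.2. Overall strategy

Section 4 assumes bounds at a level $\rho>3/2$ and deduces estimates at a level $s\le\rho+1/2$. The assumed bounds may be large; the only restriction is a fixed pointwise bound on $z$. The conclusions at level $s$ imply the assumptions at every level below $s$. We can therefore use the same estimates to close a bootstrap at level $s_0$ and then to climb to higher regularity. This is done in Section 6, after the local theory of Section 5. Sections 7 and 8 prove the results stated above.

## 3. Notation

Frequencies $k,l$ range over $2\pi\mathbb Z^3$. We write $\langle\xi\rangle=(1+|\xi|^2)^{1/2}$, $\Lambda=(1-\Delta)^{1/2}$ and $(f,h)_r=\int\Lambda^rf\cdot\Lambda^rh$. Matrices carry the Frobenius norm. The matrices of $v\mapsto\theta\times v$ and $v\mapsto we_3\times v$ are $\Theta$ and $\Omega_{eq}$. The smallest positive eigenvalue of $S^2$ is $g$.

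A *symbol of order $r$* is a real, even, locally Lipschitz function with $|m|+\langle\xi\rangle|\nabla m|\lesssim\langle\xi\rangle^r$. We identify it with its Fourier multiplier. For $N\ge1$, the functions $\chi_N=\min(1,\langle\xi\rangle/N)$ are symbols of order $0$, uniformly in $N$, and $\chi_1=1$. For $f\in H^s$,

$$\|f\|_s\le\|\chi_Nf\|_s+N^s\|f\|_0,\qquad\lim_{N\to\infty}\|\chi_Nf\|_s=0.\tag{3.1}$$

A pair $(k,l)$ is *near* if $|k-l|\le\langle l\rangle/2$, in which case $\langle k\rangle\asymp\langle l\rangle$. Otherwise it is *far*, and $\langle k\rangle+\langle l\rangle\lesssim\langle k-l\rangle$.

Given $\rho>3/2$, we put $\delta=\frac12\min(1,\rho-\frac32)$. Our functionals are

$$\mathcal K_r=\frac12\int|\Lambda^ru|^2+J\Lambda^r\theta\cdot\Lambda^r\theta\asymp\|U\|_r^2,\qquad\mathcal D_r=\|U\|_{r+1}^2+\|z\|_{r-1}^2,\qquad V_\rho=\|u\|_{\rho+1}+\|\theta\|_\rho.$$

## 4. A priori estimates

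No constant in this section depends on the length of the time interval.

### 4.1. Advection-rotation estimates

We start with a general identity. Let $\mathcal Rf=\Omega_{eq}f$ for vectors and $\mathcal Rf=[\Omega_{eq},f]$ for matrices.

**Lemma 4.1 (Multiplier estimate).** *Let $\rho>3/2$ and $0\le r\le\rho+1$, and let $u\in L^1_tH^{\rho+1}$ be divergence-free. Suppose that $f\in L^\infty_tH^r$ solves $D_tf-\mathcal Rf=h\in L^1_tH^r$ on a bounded interval. Let $m(t,\xi)$ be a symbol of order $r$ uniformly in $t$, of class $C^1$ in $t$, with $|\partial_tm|\lesssim\langle\xi\rangle^r$. Then $\|mf\|_0^2$ is absolutely continuous and*

$$\Big|\frac12\frac d{dt}\|mf\|_0^2-\big((\partial_tm)f,mf\big)_0-(mh,mf)_0\Big|\lesssim\|u\|_{\rho+1}\|f\|_r\|mf\|_0.\tag{4.1}$$

*In particular $f\in C_tH^r$ and, uniformly in $N$,*

$$\Big|\frac d{dt}\|\chi_Nf\|_r\Big|\lesssim\|u\|_{\rho+1}\|f\|_r+\|h\|_r.\tag{4.2}$$

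*Proof.* Both $\mathcal R$ and $u\cdot\nabla$ are skew, and $\mathcal R$ commutes with $m$. The left side of (4.1) is therefore $|([m,u\cdot\nabla]f,mf)_0|$, which we bound by (B.6). Since $\partial_tf\in L^1_tH^{r-1}$, this computation is legitimate for the symbols $m(1+\epsilon\langle\xi\rangle^2)^{-1}$. These have order $r$ uniformly in $\epsilon$, so we may integrate in time and let $\epsilon\to0$. The choice $m=\chi_N\langle\xi\rangle^r$ gives (4.2). Finally, $f$ is weakly continuous in $H^r$ and its norm is continuous, so it is strongly continuous. ∎

The second estimate below is what prevents growth of the top norm.

**Proposition 4.2 (Estimates for the microinertia).** *Let $3/2<\rho\le s\le\rho+1$. Suppose that $J\in L^\infty_tH^s$ solves (1.1c) on $[t_1,t_2]\subset[0,\infty)$, with $u\in L^1_tH^{\rho+1}$ divergence-free and $\theta\in L^1_tH^s$. Then, uniformly in $N\ge1$,*

$$\Big|\frac d{dt}\|\chi_NJ\|_s\Big|\lesssim V_\rho\|J\|_s+\|J\|_\rho\|\theta\|_s,\tag{4.3}$$

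$$\|\chi_NJ(t_2)\|_s^2\le4\|\chi_NJ(t_1)\|_s^2+C\int_{t_1}^{t_2}\Big(V_\rho\|J\|_s^2+\|J\|_\rho^2\big(\|\theta\|_{s+1}^2+t^s\|\theta\|_1^2\big)\Big)dt.\tag{4.4}$$

*Proof.* We use Lemma 4.1 with $h=[\Theta,J]$. Estimate (4.3) follows from (4.2) and (B.2). For (4.4), set

$$\psi(y)=1+(1+y)^{1-s},\qquad m=\chi_N\langle\xi\rangle^s\psi\big(t/\langle\xi\rangle^2\big),\qquad\varpi=\langle\xi\rangle\big(\langle\xi\rangle^2+t\big)^{s/2}.$$

Since $1\le\psi\le2$ and $y\psi'(y)$ is bounded, $m$ is a symbol of order $s$, uniformly in $t$ and $N$. Moreover

$$-m\,\partial_tm=(s-1)\psi\,\chi_N^2\langle\xi\rangle^{4s}\varpi^{-2}\ge c\,m^4\varpi^{-2}.$$

With $G=\|m^2\varpi^{-1}J\|_0$, estimate (4.1) gives

$$\frac12\frac d{dt}\|mJ\|_0^2+cG^2\le CV_\rho\|J\|_s^2+C\sum_{k,l}|\hat\theta(l)|\,|\hat J(k-l)|\,m(k)^2|\hat J(k)|.$$

We bound the sum by Young's convolution inequality and $\|\hat f\|_{\ell^1}\lesssim\|f\|_\rho$. On far pairs $m(k)\lesssim\langle k-l\rangle^s$, so they contribute at most $C\|\theta\|_\rho\|J\|_s^2$. On near pairs $\varpi(k)\asymp\varpi(l)$, so they contribute at most

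$$C\|J\|_\rho\|\varpi\theta\|_0\,G\le cG^2+C\|J\|_\rho^2\big(\|\theta\|_{s+1}^2+t^s\|\theta\|_1^2\big).$$

Integrating in time and using $1\le\psi\le2$ proves (4.4). ∎

### 4.2. Energy-dissipation structure

For the rest of Section 4, $(U,J)$ is a smooth solution on $[0,T]$ such that, for some $\rho>3/2$,

$$\sup_{[0,T]}\big(\|U\|_{\rho-1}+\|J\|_\rho\big)\le A.\tag{4.5}$$

Constants may depend on $A$ and on the regularity indices. By Lemma B.1, multiplication by any smooth function of $J$ is then bounded on $H^r$ for $|r|\le\rho$.

**Lemma 4.3 (Parabolic estimate).** *For $0\le r\le\rho+1/2$,*

$$\|\partial_tu\|_{r-1}+\|\partial_t\theta-\beta\|_{r-1}\lesssim\|U\|_{r+1},\tag{4.6}$$

$$\mathcal K_r'+c\|U\|_{r+1}^2\le(b,\theta)_r+C\mathcal D_{r-\delta}^{1/2}\|U\|_{r+1},\tag{4.7}$$

$$\mathcal K_r'+c\|U\|_{r+1}^2\le C\big(\|U\|_r^2+\|z\|_{r-1}^2\big).\tag{4.8}$$

*Proof.* Write (2.2b) as $J\partial_t\theta+\mathcal L_2U=b+F$, where

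$$F=-J(u\cdot\nabla\theta)-\theta\times J\theta-we_3\times J\theta-w\,\theta\times Je_3.$$

Since $u\cdot\nabla U=\nabla\cdot(u\otimes U)$, estimates (B.1) and (B.3) give

$$\|u\cdot\nabla u\|_{r-1}+\|F\|_{r-1}\lesssim\|U\otimes U\|_r+\|\theta\|_{r-1}\lesssim\|U\|_{r+1-\delta}.$$

We have $\partial_t\theta=\beta+J^{-1}(F-\mathcal L_2U)$, so (4.6) follows. As $|r-1-\delta|\le\rho$, the same formula gives $\|\partial_t\theta\|_{r-1-\delta}\lesssim\mathcal D_{r-\delta}^{1/2}$.

Let $\phi=\Lambda^r\theta$. Applying $\Lambda^r$ to the equations and testing with $\Lambda^rU$, we find

$$\mathcal K_r'+(\mathcal LU,U)_r=(b+F,\theta)_r-(u\cdot\nabla u,u)_r-\big([\Lambda^r,J]\partial_t\theta,\phi\big)_0+\frac12\int\partial_tJ\,\phi\cdot\phi.$$

By (B.4), the commutator term is at most $C\mathcal D_{r-\delta}^{1/2}\|\theta\|_{r+1}$. In the last term we substitute (1.1c) and integrate the transport term by parts. Since $J$ is bounded, the result is at most

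$$C\|\phi\|_1\,\big\|(1+|U|)\phi\big\|_0\lesssim\|\theta\|_{r+1}\|\theta\|_{r+1-\delta},$$

by (B.3). Together with (2.1), this proves (4.7).

Estimate (4.8) follows from (4.7), the bound $|(b,\theta)_r|\lesssim\|z\|_{r-1}\|\theta\|_{r+1}$, and the inequality $\|U\|_{r+1-\delta}\le\epsilon\|U\|_{r+1}+C_\epsilon\|U\|_r$. ∎

The misalignment is absent from the dissipation in (2.3). We recover it through a cross term.

**Lemma 4.4 (The cross term).** *For $0\le r\le\rho+1/2$,*

$$-\frac d{dt}(\theta,\beta)_{r-1}+\frac12\|\beta\|_{r-1}^2\le C\|U\|_{r+1}^2.\tag{4.9}$$

*Proof.* We have $\beta=\Phi(J)$, where $\Phi(J)=-w^2J^{-1}(e_3\times Je_3)$. This function satisfies $\Phi(R(t)JR(t)^T)=R(t)\Phi(J)$, and hence $d\Phi(J)[\Omega_{eq},J]=\Omega_{eq}\Phi(J)$. It follows that

$$\partial_t\beta=\Omega_{eq}\beta+d\Phi(J)[\Theta,J]-\nabla\cdot(u\otimes\Phi(J)).$$

Therefore $\|\partial_t\beta\|_{r-2}\lesssim\|\beta\|_{r-1}+\|U\|_{r-1}$. By (4.6),

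$$\frac d{dt}(\theta,\beta)_{r-1}\ge\|\beta\|_{r-1}^2-C\|U\|_{r+1}\|\beta\|_{r-1}-\|\theta\|_r\|\partial_t\beta\|_{r-2},$$

and Young's inequality concludes the proof. ∎

From here to the end of the section we also assume that

$$|z|^2\le g/2\ \text{ on }[0,T]\times\mathbb T^3,\qquad\rho<s\le\rho+\tfrac12.\tag{4.10}$$

By Lemma A.1, we then have $\|\beta\|_{r-1}\asymp\|z\|_{r-1}$ for $0\le r\le s$.

### 4.3. The estimates at the low level

At the low level there are no error terms, because (2.3) is exact.

**Proposition 4.5 (Low-level estimate).** *There is a functional $\mathcal E_0\asymp\|(U,z)\|_0^2$ such that*

$$\mathcal E_0'+c\mathcal D_0\le0\qquad\text{and}\qquad(t^s\mathcal E_0)'+c\,t^s\mathcal D_0\le C\mathcal D_s.$$

*Proof.* Let $\mathcal E_0=E-\epsilon_0(\theta,\beta)_{-1}$ with $\epsilon_0$ small. The first inequality follows from (2.1), (2.3) and (4.9). By interpolation, $\mathcal E_0\lesssim\mathcal D_1\le\mathcal D_0^{1-1/s}\mathcal D_s^{1/s}$. Hence $st^{s-1}\mathcal E_0\le\epsilon t^s\mathcal D_0+C_\epsilon\mathcal D_s$, which gives the second. ∎

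### 4.4. The estimates at the high level

At the high level the coupling terms cancel up to commutators.

**Proposition 4.6 (High-level estimate).** *There is a functional $\mathcal E_s\asymp\|(U,z)\|_s^2$ such that*

$$\mathcal E_s'+c\mathcal D_s\le C\mathcal D_0+CV_\rho\|J\|_s\|z\|_s.$$

*Proof.* Since $S$ is a polynomial in $J$ and $\|J\|_s\ge\lambda_3$, estimate (B.2) gives $\|z\|_s\le\|S\|_s\lesssim\|J\|_s$. Let $v=e_3\times\theta$. Applying (4.1) to (2.2c) and using (B.2), we obtain

$$\frac12\frac d{dt}\|z\|_s^2\le(Sv,z)_s+CV_\rho\|z\|_s^2+C\|z\|_\rho\|\theta\|_s\|z\|_s.\tag{4.11}$$

*The coupling terms.* We have $(b,\theta)_s=-(Sz,v)_s$, and $S$ is symmetric. By (B.4) and (B.5),

$$\begin{aligned}(b,\theta)_s+(Sv,z)_s&=\big([\Lambda^s,S]v,\Lambda^sz\big)_0-\big([\Lambda^s,S]z,\Lambda^sv\big)_0\\&\le C\mathcal D_{s-\delta}^{1/2}\mathcal D_s^{1/2}+CV_\rho\|J\|_s\|z\|_s.\end{aligned}$$

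*The last term of (4.11).* Let $a=s-\rho\in(0,\frac12]$. Interpolation gives

$$\|z\|_\rho\le\|z\|_{s-1}^a\|z\|_s^{1-a},\qquad\|\theta\|_s\le\|\theta\|_\rho^{\frac1{1+a}}\|\theta\|_{s+1}^{\frac a{1+a}}.$$

By (4.5) we also have $\|z\|_\rho\lesssim\|z\|_\rho^{1/(1+a)}$. Consequently

$$\|z\|_\rho\|\theta\|_s\|z\|_s\lesssim\big(\|z\|_{s-1}\|\theta\|_{s+1}\big)^{\frac a{1+a}}\big(\|\theta\|_\rho\|z\|_s^2\big)^{\frac1{1+a}}\le\epsilon\mathcal D_s+C_\epsilon V_\rho\|z\|_s^2.$$

*Conclusion.* We add (4.7) with $r=s$ to (4.11), and interpolate $\mathcal D_{s-\delta}$ between $\mathcal D_0$ and $\mathcal D_s$. For every $\epsilon>0$ this gives

$$\big(\mathcal K_s+\tfrac12\|z\|_s^2\big)'+c\|U\|_{s+1}^2\le\epsilon\mathcal D_s+C_\epsilon\mathcal D_0+C_\epsilon V_\rho\|J\|_s\|z\|_s.$$

Set $\mathcal E_s=\mathcal K_s+\frac12\|z\|_s^2-\epsilon_0(\theta,\beta)_{s-1}$ and add $\epsilon_0$ times (4.9). The claim follows on choosing first $\epsilon_0$ and then $\epsilon$ small. ∎

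### 4.5. Synthesis

We now combine the two levels with the estimates for the microinertia.

**Theorem 4.7 (A priori estimates).** *Assume (4.5), (4.10), $\int_0^TV_\rho\le A$, and $\|(U_0,J_0)\|_{X^s}\le B$. Then there is $C=C(A,B,\rho,s)$ such that, on $[0,T]$,*

$$\|J\|_s\le C,\qquad\|U\|_{s-1}+\|z\|_s\le Cd_s,\tag{4.12}$$

$$\int_0^T\Big(\|U\|_s^2+\|z\|_{s-1}^2+\min(t,1)\|U\|_{s+1}^2+t^s\|U\|_1^2\Big)dt\le Cd_s^2,\tag{4.13}$$

$$\|(U,z)\|_s^2+t^s\|(U,z)\|_0^2\le Cd_s^2\quad\text{for }t\ge1.\tag{4.14}$$

*Moreover, for $3/2<\sigma<s$ and $\vartheta=(s-\sigma)/(4s)$,*

$$\int_0^TV_\sigma\,dt\le C_\sigma E(0)^{\vartheta/2}d_s^{1-\vartheta}.\tag{4.15}$$

*Proof.* Note that $E(0)^{1/2}\lesssim d_s\le C$.

**Step 1: the initial layer.** We work on $[0,T_1]$, where $T_1=\min(T,1)$. Since $\|z\|_{s-2}\le\|z\|_\rho\le C$, estimate (4.8) with $r=s-1$ gives $\int_0^{T_1}\|U\|_s^2\le C$. Then (4.3) and Gronwall's inequality give $\|J\|_s\le C$.

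It follows that $\|\theta\times z+S(e_3\times\theta)\|_s\lesssim\|\theta\|_s$. Combining (4.2) for $z$ with (4.8), we get

$$\big(\mathcal K_{s-1}+\|z\|_s^2\big)'+c\|U\|_s^2\le C(1+V_\rho)\big(\mathcal K_{s-1}+\|z\|_s^2\big).$$

Multiplying (4.8) with $r=s$ by $t$ also gives $(t\mathcal K_s)'+ct\|U\|_{s+1}^2\le C(\|U\|_s^2+\|z\|_s^2)$. Therefore

$$\sup_{[0,T_1]}\big(\|U\|_{s-1}^2+\|z\|_s^2+t\|U\|_s^2\big)+\int_0^{T_1}\big(\|U\|_s^2+t\|U\|_{s+1}^2\big)\le Cd_s^2.\tag{4.16}$$

If $T\le1$, all terms below that refer to $[1,T]$ are to be omitted.

**Step 2: boundedness of the top norm.** Let

$$\mathcal X=\mathcal E_s+\epsilon_1t^s\mathcal E_0+C_1\mathcal E_0,\qquad\mathcal G=\mathcal D_s+t^s\mathcal D_0.$$

For $\epsilon_1$ small and $C_1$ large, Propositions 4.5 and 4.6 and estimate (4.16) give

$$\mathcal X(t)+\int_1^t\mathcal G\le Cd_s^2+C\int_1^tV_\rho\|J\|_s\|z\|_s.\tag{4.17}$$

We insert this into (4.4) with $N=1$ and use $\|z\|_s\lesssim\|J\|_s$. The result is

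$$\|J(t)\|_s^2\le C+C\int_1^tV_\rho\|J\|_s^2.$$

Hence $\|J\|_s\le C$ on $[0,T]$. By (4.17), the quantity $Y\ge0$ defined by

$$Y^2=d_s^2+\sup_{[1,T]}\mathcal X+\int_1^T\mathcal G$$

satisfies $Y\le C$ as well.

**Step 3: integrability of intermediate norms.** Let $q=(\sigma+s)/2$, so that $\vartheta=(s-q)/(2s)$. Put $\Xi=E(0)^{\vartheta/2}Y^{1-\vartheta}$, and note that $\Xi\le C$.

Since $q>\sigma$, every $h$ of mean zero satisfies $\int_0^\infty\|e^{t(\mu+\kappa/2)\Delta}h\|_{\sigma+1}\,dt\lesssim\|h\|_{q-1}$. Duhamel's formula for (2.2a) then yields

$$\int_0^TV_\sigma\lesssim\|u_0\|_{q-1}+\int_0^T\big(\|U\|_q+\|U\|_q^2\big).$$

Interpolate between $\|U\|_0^2\lesssim E(0)$ and (4.16), and use $E(0)^{1/2}\lesssim Y$. This gives $\|u_0\|_{q-1}\lesssim\Xi$ and $\int_0^{T_1}\|U\|_q^2\lesssim\Xi^2$.

On $[1,T]$ we have $\|U\|_q\lesssim Y\le C$. Using $\|U\|_1^2\le t^{-s}\mathcal G$ and $\|U\|_{s+1}^2\le\mathcal G$, we also have

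$$\|U\|_q^2\le\|U\|_1^{2(s+1-q)/s}\|U\|_{s+1}^{2(q-1)/s}\le t^{-1-(s-q)/2}\,\|U\|_1^{2\vartheta}\,\mathcal G^{1-\vartheta}.$$

By (2.3), $\int_0^T\|U\|_1^2\lesssim E(0)$. The Cauchy–Schwarz and Hölder inequalities now give $\int_1^T\|U\|_q\lesssim\Xi$. Altogether,

$$\int_0^TV_\sigma\le C_\sigma E(0)^{\vartheta/2}Y^{1-\vartheta}.\tag{4.18}$$

**Step 4: conclusion.** Insert (4.18) with $\sigma=\rho$ into (4.17). This gives $Y^2\lesssim d_s^2+d_s^\vartheta Y^{2-\vartheta}$, and so $Y\lesssim d_s$. Together with (4.16) and (4.18), this proves all the claims. ∎

## 5. Local well-posedness

The local theory in [13] requires $J$ to be close to $J_{eq}$, so we prove what we need directly. We begin with uniqueness.

**Proposition 5.1 (Uniqueness).** *Let $s>3/2$, and let $(U_1,J_1)$ and $(U_2,J_2)$ be $X^s$-solutions on $[0,T]$ with the same data. If $\int_0^Tt\|U_2\|_{s+1}^2<\infty$, then they coincide.*

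*Proof.* Bars denote differences, as in $\bar U=U_1-U_2$, and $D_i=\partial_t+u_i\cdot\nabla$. First,

$$D_1\bar J-[\Omega_1,\bar J]=-\bar u\cdot\nabla J_2+[\bar\Theta,J_2].$$

Since $\nabla J_2\in L^\infty_tL^3$, the right side has $L^2$ norm at most $C\|\bar U\|_1$. Hence $\|\bar J(t)\|_0^2\lesssim t\int_0^t\|\bar U\|_1^2$. Next,

$$J_1D_1\bar\theta+\omega_1\times J_1\bar\theta+\bar\theta\times J_1\omega_2+\mathcal L_2\bar U=-\bar JD_2\theta_2-J_1(\bar u\cdot\nabla\theta_2)-\omega_2\times\bar J\omega_2.$$

We test this with $\bar\theta$, and the equation for $\bar u$ with $\bar u$. This is legitimate because $\bar U\in L^2_tH^1\cap H^1_tH^{-1}\cap C_tL^3$ and $\partial_tJ_1\in L^2_tL^3$. As in (2.3), the quantity $e=\frac12\int|\bar u|^2+J_1\bar\theta\cdot\bar\theta$ obeys

$$e'+c\|\bar U\|_1^2\le C\Big(\|\nabla U_2\|_{L^3}\|\bar U\|_0+\big(\|D_2\theta_2\|_{L^3}+\|\omega_2\|_{L^6}^2\big)\|\bar J\|_0\Big)\|\bar U\|_1.$$

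By (1.1b) and the bound $\|\theta_2\|_{L^6}^2\lesssim\|\theta_2\|_0\|\theta_2\|_2$, the coefficient of $\|\bar J\|_0$ is at most $C(1+\|U_2\|_{s+1})$. Thus $y=e+\frac c2\int_0^t\|\bar U\|_1^2$ satisfies

$$y'\lesssim\big(\|U_2\|_s^2+t+t\|U_2\|_{s+1}^2\big)y,\qquad y(0)=0.$$

Gronwall's inequality gives $y=0$, and then $\bar J=0$. ∎

Rough solutions will be obtained by approximation, so it suffices to construct smooth ones.

**Proposition 5.2 (Smooth solutions).** *Smooth data launch a unique maximal smooth solution on an interval $[0,T^*)$. If $T^*<\infty$, then $\|(U,J)\|_{X^\rho}$ is unbounded on $[0,T^*)$ for every $\rho>3/2$.*

*Proof.* We regularize as in [11, Chapter 3]. Let $P_n$ be the projection onto frequencies $|k|\le n$. Put $\mathbb J=I\oplus J$ and

$$\mathcal N(U,J)=-\big(\mathbb P(u\cdot\nabla u),\ J(u\cdot\nabla\theta)+\omega\times J\omega\big).$$

Consider, with the given data, the system

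$$\mathbb J\,\partial_tU+\mathcal LP_nU=\mathcal N(P_nU,J),\qquad\partial_tJ+P_n(u\cdot\nabla P_nJ)=[\Omega,J].$$

For each integer $j\ge4$, this is a locally Lipschitz ODE on the open subset $\{J>\lambda_1I/4\}$ of $H^j\times H^j$. It preserves the symmetry of $J$ and the constraints on $u$. Let

$$Z_j=\sum_{|\alpha|\le j}\int\mathbb J\,\partial^\alpha U\cdot\partial^\alpha U+|\partial^\alpha J|^2.$$

Suppose that $Z_4\le Z_4(0)+1$ and $J\ge\lambda_1I/2$. Then Lemma B.1 gives, uniformly in $n$,

$$\|\partial_t(U,J)\|_{L^\infty}\le C,\qquad\|\partial_tU\|_{j-1}+\|\mathcal N(P_nU,J)\|_j\lesssim\|P_nU\|_{j+1}+Z_j^{1/2}.$$

We differentiate the system and apply the Moser inequality $\|[\partial^\alpha,f]h\|_0\lesssim\|\nabla f\|_{L^\infty}\|h\|_{j-1}+\|f\|_j\|h\|_{L^\infty}$ to $J\partial_t\theta$ and to $u\cdot\nabla P_nJ$. This yields

$$Z_j'+c\|P_nU\|_{j+1}^2\le C_j\big(\|P_nU\|_{j+1}+Z_j^{1/2}\big)Z_j^{1/2},$$

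and hence $Z_j'\le C_jZ_j$. The case $j=4$ and the bound on $\partial_tJ$ show that both suppositions persist for a time independent of $n$. Every $Z_j$ is bounded on that interval, so the Arzelà–Ascoli theorem produces a smooth solution of (1.1). Along particle paths $J=QJ_0Q^T$, where $Q'=\Omega Q$ and $Q(0)=I$. Thus $J$ stays in $\mathcal J$. Uniqueness follows from Proposition 5.1.

Now suppose that $T^*<\infty$ and that the $X^\rho$ norm is bounded. With $r=\rho+1/2$, estimate (4.8) bounds $U$ in $L^\infty_tH^r\cap L^2_tH^{r+1}$. Then (4.3) bounds $J$ in $L^\infty_tH^r$. By iteration all Sobolev norms are bounded. The solution therefore extends to $T^*$ and beyond, a contradiction. ∎

## 6. Continuation argument

We now show that small energy keeps the hypotheses of Theorem 4.7 in force for all time.

**Proposition 6.1 (Global smooth solutions).** *For all $s_0>3/2$ and $B>0$ there is $\varepsilon>0$ with the following property. Smooth data with $\|(U_0,J_0)\|_{X^{s_0}}\le B$ and $E(0)\le\varepsilon$ launch a global smooth solution with $|z|^2\le g/2$. For every $s\ge s_0$ it obeys (4.12)–(4.15) with $T=\infty$, with constants as in Theorem 1.2.*

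*Proof.* Fix $\rho\in(3/2,s_0)$ with $s_0\le\rho+1/2$. Consider the conditions

$$\|U\|_{\rho-1}\le1\ \text{ and }\ \|z\|_{L^\infty}^2\le g/2\ \text{ on }[0,T],\qquad\int_0^TV_\rho\le1.\tag{6.1}$$

By interpolation, they hold strictly at $T=0$ if $\varepsilon$ is small.

Suppose that they hold for some $T<T^*$. Then (4.3) with $s=\rho$ gives $\|J\|_\rho\le e^CB$. Theorem 4.7 therefore applies with $s=s_0$ and $A=1+e^CB$. We interpolate (4.12) with $E(t)\le\varepsilon$ and use (4.15). For some $a>0$, and with $C$ independent of $T$ and $\varepsilon$, this gives

$$\sup_{[0,T]}\big(\|U\|_{\rho-1}+\|z\|_\rho\big)+\int_0^TV_\rho\le C\varepsilon^a.$$

For small $\varepsilon$ this strictly improves (6.1). By continuity, (6.1) holds for all $T<T^*$, and Proposition 5.2 gives $T^*=\infty$.

Suppose next that the estimates hold at some level $s\ge s_0$. Choose $\rho'\in(3/2,s)$ with $\rho'\ge s-1/4$. By (4.12) and (4.15), the hypotheses of Theorem 4.7 hold for $\rho'$, with some $A$ independent of $T$. The estimates follow at every level in $(s,s+1/4]$. Any level is reached in finitely many such steps, and none of them requires decreasing $\varepsilon$. ∎

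## 7. Global well-posedness and decay

*Proof of Theorem 1.2.* **Step 1: existence and estimates.** Let $\varepsilon$ be half the threshold given by Proposition 6.1 for $B+1$. Let $\pi$ be the smooth nearest-point retraction of a neighbourhood of $\mathcal J$ onto $\mathcal J$. The smooth data $(P_nU_0,\pi(P_nJ_0))$ are defined for large $n$. By Lemma B.1, they converge to $(U_0,J_0)$ in every $X^s$ containing it. They launch global solutions $(U^n,J^n)$ obeying (4.12)–(4.15) uniformly in $n$.

By (4.6) and (1.1c), $\partial_tU^n$ is bounded in $L^2_tH^{s-2}$ and $\partial_tJ^n$ is bounded in $L^2_tL^2$ on bounded intervals. We apply the Aubin–Lions–Simon theorem. Along a subsequence, for every $s'<s_0$ and locally in time,

$$(U^n,J^n)\to(U,J)\ \text{ in }C_t(H^{s'-1}\times H^{s'}),\qquad U^n\to U\ \text{ in }L^2_tH^{s'}.$$

These limits, together with (B.1) and the weak convergence of $\partial_tU^n$, allow us to pass to the limit in (1.1). The bounds (4.12)–(4.15) survive by lower semicontinuity and Fatou's lemma. So do the bounds

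$$|z|^2\le g/2\qquad\text{and}\qquad\int_t^\infty\|U\|_1^2\lesssim E(t).\tag{7.1}$$

Fix $\rho\in(3/2,s)$ with $s\le\rho+1$. We have $U\in L^2_tH^s\cap H^1_tH^{s-2}\subset C_tH^{s-1}$, and $J\in C_tH^s$ by Lemma 4.1. Uniqueness follows from Proposition 5.1 and (4.13). Item (1) is contained in (4.12) and (4.13). Item (2) follows from (4.14) by interpolation.

**Step 2: convergence.** Let $\tilde J=R(t)^TJR(t)$. Then

$$\|\partial_t\tilde J\|_0=\|[\Theta,J]-u\cdot\nabla J\|_0\lesssim\|U\|_1.$$

By (4.13) and the Cauchy–Schwarz inequality, $\tilde J$ has a limit $J_\infty$ in $L^2$, and

$$\|\tilde J(t)-J_\infty\|_0\le Cd_s(1+t)^{-(s-1)/2}.\tag{7.2}$$

The limit lies in $H^s$ and takes values in $\mathcal J$. Since $\tilde J_{33}=\lambda_3-|z|^2/w^2$ and $z\to0$, we have $(J_\infty)_{33}=\lambda_3$. Hence $J_\infty e_3=\lambda_3e_3$.

By (4.12), (4.13) and (4.15), the integrand in (4.4) is integrable on $[1,\infty)$. Let $I(t_1)$ be its integral over $[t_1,\infty)$. From (3.1), (4.4) and (7.2),

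$$\limsup_{t\to\infty}\|\tilde J(t)-J_\infty\|_s\le\|\chi_NJ_\infty\|_s+2\|\chi_NJ(t_1)\|_s+CI(t_1)^{1/2}.$$

Letting $N\to\infty$ and then $t_1\to\infty$ proves item (3). ∎

We next specialize to oblate microstructure.

*Proof of Corollary 1.3.* The first assertion follows from (7.1) and Lemma A.2, since necessarily $J_\infty=J_{eq}$.

For (1.2), take $s=s_0=2M+1$. Only the temporal derivatives remain to be estimated. We solve (2.2a), (2.2b) and (1.1c) for $\partial_t(U,K)$, differentiate $j-1$ times in $t$, and use (B.1). Induction on $1\le j\le M$ gives

$$\|\partial_t^jU\|_{2M-2j}+\|\partial_t^jK\|_{2M+2-2j}\lesssim\|U\|_{2M}+\|K\|_{2M+1},$$

$$\|\partial_t^jU\|_{2M+1-2j}+\|\partial_t^jK\|_{\min(2M-j,\,2M+3-2j)}\lesssim\|U\|_{2M+1}+\|K\|_{2M}.$$

To obtain the second line, estimate one factor of each product by the induction hypothesis, choosing a factor of $U$ when there is one, and bound the others by the first line.

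The first line controls $\mathcal E_{\rm high}+\mathcal F_{\rm high}$, and the second controls $\mathcal D_{\rm high}$. In the same way,

$$\mathcal E_{\rm low}\lesssim\|(U,K)\|_2^2+\|\partial_tU\|_0^2+\|\partial_tK\|_1^2+\|\partial_t^2K\|_0^2\lesssim\|(U,K)\|_2^2.$$

Items (1) and (2) of Theorem 1.2 now give (1.2). ∎

We end the section with the stability criterion.

*Proof of Theorem 1.4.* (1) Let the data be within distance $\eta\le1$ of $(0,J_*)$. Since $z$ is a polynomial in $J$ that vanishes at $J_*$, we have $E(0)^{1/2}\lesssim d_s\lesssim\eta$. For small $\eta$, Theorem 1.2 applies with $s_0=s$ and $B=\|J_*\|_s+1$.

Use (4.3) on $[0,1]$ and (4.4) afterwards, together with (4.13) and (4.15). This gives $\|\chi_NJ(t)\|_s\le2\|\chi_NJ_*\|_s+C\eta^{1/2}$ for all $t$. By (3.1) and (7.2),

$$\sup_{t\ge0}\big(\|U\|_{s-1}+\|\tilde J-J_*\|_s\big)\le3\|\chi_NJ_*\|_s+C\eta^{1/2}+CN^s\eta.$$

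The right side is as small as we wish if we choose first $N$ large and then $\eta$ small.

(2) Let $J_*e_3=\lambda_ie_3$ with $\lambda_i<\lambda_3$. The spinning state has energy $E_*=w^2(\lambda_3-\lambda_i)/2$. Choose $\epsilon$ so small that, within distance $\epsilon$ of it, $J_{33}$ stays a fixed distance from every eigenvalue different from $\lambda_i$.

We first find nearby data with lower energy. Pick a point $x_0$ and a unit eigenvector $n$ of $J_*(x_0)$ for $\lambda_3$, so that $n\perp e_3$. Let $Q_\phi$ be the rotation of the $(e_3,n)$-plane with $Q_\phi e_3=\cos\phi\,e_3+\sin\phi\,n$. Then

$$(Q_\phi^TJ_*Q_\phi)_{33}=\lambda_i+(J_*n\cdot n-\lambda_i)\sin^2\phi.$$

Take for $\phi$ a small bump function supported near $x_0$, and smooth the result as in the proof of Theorem 1.2. We obtain smooth data, arbitrarily close to $(0,J_*)$, with $E(0)<E_*$.

Suppose that such a solution stays within distance $\epsilon$. It is then global by Proposition 5.2. Lemma 4.4 does not require (4.10), so (4.9) with $r=0$ and (2.3) give

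$$\int_0^\infty\big(\|U\|_1^2+\|\beta\|_{-1}^2\big)<\infty.$$

By compactness there are times $t_j\to\infty$ along which $U\to0$ in $L^2$, $\beta\to0$ in $H^{-1}$, and $J$ converges uniformly to some $J^\flat$. Then $e_3\times J^\flat e_3=0$, so $J^\flat_{33}$ is an eigenvalue at every point. By the choice of $\epsilon$ it equals $\lambda_i$. Thus $E(t_j)\to E_*$, which contradicts $E(t)\le E(0)<E_*$. ∎

## 8. Sharpness

*Proof of Theorem 1.5.* (1) The unit quaternions $\mathbb S^3$ act transitively on $\mathcal J$ through rotations. The orbit map $\Psi:\mathbb S^3\to\mathcal J$ with $\Psi(1)=J_*$ is therefore a fibre bundle. Let $q:\mathbb R^3\to\mathbb S^3$ be smooth, equal to $1$ outside the unit ball, and of degree one. For $j\ge3$, regard $q_j(x)=q(jx)$ as a map on $\mathbb T^3$, and set $J_0^j=\Psi\circ q_j$. Scaling and interpolation give

$$\|J_0^j-J_*\|_r\lesssim j^{r-3/2}\qquad\text{for }0\le r\le2.$$

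In particular $E(0)\to0$.

A continuous solution $J$ is a homotopy starting from $J_0^j$, so it lifts to a homotopy starting from $q_j$. At each time the lift has degree one and is therefore onto. Hence $J(t)$ is onto $\mathcal J$, and $\min J_{33}(t)=\lambda_1$. This is the claim. It is incompatible with Theorem 1.2(2) for $s=2$, which would force $\|z(t)\|_{L^\infty}\to0$.

(2) Let $Q_\phi$ be as in Section 7, with $n=e_1$. For an integer $N\ge1$, take

$$U_0=0,\qquad J_0=Q_\phi^TJ_*Q_\phi,\qquad\phi=\eta N^{-s}\cos(2\pi Nx_1).$$

Then $\|J_0-J_*\|_s\lesssim\eta$ and $|z_0|=w\sqrt{\lambda_3-\lambda_1}\,|\sin\phi|$. Hence $E(0)^{1/2}\lesssim\eta N^{-s}$ and $\|z_0\|_1\gtrsim\eta N^{1-s}$. For small $\eta$, Proposition 6.1 applies with constants independent of $N$ and $\eta$.

Apply (4.2) with $r=1$ to (2.2c), backward in time, and use (4.15) and (2.3). This gives

$$\|z_0\|_1\lesssim\|z(t)\|_1+\int_0^t\|\theta\|_1\lesssim\|z(t)\|_1+t^{1/2}\eta N^{-s}.$$

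Choose $N=\lceil Lt^{1/2}\rceil$ with $L$ a large constant. Then $\|z(t)\|_1\gtrsim\eta N^{1-s}$.

We also know that $\|z(t)\|_0\lesssim\eta N^{-s}$ and $\|z(t)\|_s\lesssim\eta$. Interpolate $H^1$ between $H^r$ and $H^s$ if $r\le1$, and between $L^2$ and $H^r$ if $r\ge1$. In both cases

$$\|z(t)\|_r\gtrsim\eta N^{r-s}\gtrsim\eta\,t^{-(s-r)/2}.$$

Rescaling $\eta$ by a constant gives the statement.

(3) Let $s_*=\sup\{s:J_0\in H^s\}$. By Theorem 1.2, the decay exponent is at least $s_*$. Suppose that $s_*<\infty$ and that $E(t)=O(t^{-\ell})$ for some $\ell>s_*$. Choose $s\in[s_0,s_*]$ with $J_0\in H^s$, and $r$, such that

$$s_*<r<s+1-s/\ell.$$

Then choose $\rho\in(3/2,s)$ with $r\le\rho+1$.

We claim that $\theta\in L^1(0,\infty;H^r)$. By (4.13) and interpolation, $\int_0^1t^{r-s}\|\theta\|_r^2<\infty$. This suffices on $[0,1]$ because $r-s<1$. For $T\ge1$, interpolation between (7.1) and (4.13) gives

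$$\int_T^{2T}\|\theta\|_r\lesssim T^{\frac12-\frac{\ell(s+1-r)}{2s}}.$$

The exponent is negative, so summing over dyadic $T$ proves the claim.

Now $K$ solves the linear equation $D_tf-[\Omega,f]=[\Theta,J_{eq}]$. By (4.2), solutions of this equation in $L^\infty_tH^r$ obey

$$\Big|\frac d{dt}\|f\|_r\Big|\lesssim\big(\|u\|_{\rho+1}+\|\theta\|_r\big)\|f\|_r+\|\theta\|_r.$$

Smoothing $u$ and $\theta$ and passing to the limit, we obtain a solution $f_T$ on $[0,T]$ with $f_T(T)=0$ and $\|f_T(0)\|_r\le C$, uniformly in $T$. The difference $K-f_T$ solves the homogeneous equation, which conserves the $L^2$ norm. Thus $\|K_0-f_T(0)\|_0=\|K(T)\|_0\to0$. It follows that $K_0\in H^r$, which contradicts $r>s_*$. ∎

## Appendix A. Identities involving the microinertia

The first lemma recovers the misalignment from the torque that it exerts.

**Lemma A.1 (Rigidity).** *Let $\rho>3/2$, and let $J:\mathbb T^3\to\mathcal J$ satisfy $\|J\|_\rho\le A$. Then $\|b\|_r+\|\beta\|_r\lesssim\|z\|_r$ for $|r|\le\rho$. If also $|z|^2\le g/2$, then $\|z\|_r\lesssim\|\beta\|_r$. The constants depend only on $A$ and $\rho$.*

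*Proof.* The first bound follows from (B.1). For the second, note that $Sz\cdot e_3=|z|^2$, so $b\times e_3=Sz-|z|^2e_3$. Let $\Pi$ be the orthogonal projection onto $\ker S$. It is a polynomial in $J$, and $\Pi z=0$. Applying $S$ gives

$$\big(S^2+g\Pi-|z|^2I\big)z=S\big((J\beta)\times e_3\big).$$

The matrix on the left is at least $gI/2$. Hence $z=\Gamma(J)\beta$, where $\Gamma$ is smooth near the compact set $\{J\in\mathcal J:|z|^2\le g/2\}$. We conclude by Lemma B.1. ∎

In the oblate case $z$ determines all of $J$.

**Lemma A.2 (The oblate case).** *Suppose $\lambda_1=\lambda_2$, $s>3/2$, $\|J\|_s\le A$ and $|z|^2\le g/2$. Then $\|K\|_r\asymp\|z\|_r$ for $0\le r\le s$.*

*Proof.* Pointwise, $J=\lambda I+(\nu-\lambda)n\otimes n$ for a unit vector $n$, and $g=w^2(\nu-\lambda)$. Thus

$$z=\sqrt g\,(e_3-n_3n)=-\frac{\sqrt g}{\nu-\lambda}Ke_3,\qquad n\otimes n=\frac{(\sqrt g\,e_3-z)\otimes(\sqrt g\,e_3-z)}{g-|z|^2}.$$

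The first identity bounds $z$ by $K$. By the second, $K$ is a smooth function of $z$ vanishing at $0$. So $K=\sum_iz_iM_i(z)$ with $M_i$ smooth, and Lemma B.1 applies. ∎

## Appendix B. Analytical results

Throughout, $\rho>3/2$ and $\delta$ is as in Section 3. We write $f^\sharp$ for the function with Fourier coefficients $|\hat f|$, which has the same Sobolev norms as $f$.

**Lemma B.1 (Products and compositions).** *We have*

$$\|fh\|_r\lesssim\|f\|_\rho\|h\|_r\qquad(|r|\le\rho),\tag{B.1}$$

$$\|fh\|_r\lesssim\|f\|_\rho\|h\|_r+\|f\|_r\|h\|_\rho\qquad(r\ge0),\tag{B.2}$$

$$\|fh\|_0\lesssim\|f\|_{\rho-1}\|h\|_{1-\delta},\qquad\|f\otimes f\|_r\lesssim\|f\|_{\rho-1}\|f\|_{r+1-\delta}\qquad(r\ge0).\tag{B.3}$$

*If $\Phi$ is smooth, then $f\mapsto\Phi(f)$ is Lipschitz on bounded subsets of $H^\rho$, and $\|\Phi(f)\|_\rho\le C(\|f\|_{L^\infty})(1+\|f\|_\rho)$.*

*Proof.* Everything except (B.3) is classical; see [2, Chapter 2]. The first bound in (B.3) follows from Hölder's inequality and the embeddings $H^{\rho-1}\subset H^{1/2+\delta}\subset L^{3/(1-\delta)}$ and $H^{1-\delta}\subset L^{6/(1+2\delta)}$. The second follows from the first, because $\|f\otimes f\|_r\lesssim\|f^\sharp\Lambda^rf^\sharp\|_0$. ∎

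**Lemma B.2 (Commutators).** *For $0\le r\le\rho+1/2$,*

$$\|[\Lambda^r,f]h\|_{-1}\lesssim\|f\|_\rho\|h\|_{r-1-\delta},\tag{B.4}$$

$$\big|([\Lambda^r,f]h,\Lambda^ry)_0\big|\lesssim\|f\|_\rho\|h\|_{r+1-\delta}\|y\|_{r-1}+\|f\|_r\|h\|_\rho\|y\|_r.\tag{B.5}$$

*If $m$ is a symbol of order $r\in[0,\rho+1]$, then*

$$\|[m,u\cdot\nabla]h\|_0\lesssim\|u\|_{\rho+1}\|h\|_r.\tag{B.6}$$

*Proof.* Let $l$ be the frequency of $h$ and $k$ the output frequency. For a symbol $m$ of order $r\ge0$, we have $|m(k)-m(l)|\lesssim|k-l|\langle l\rangle^{r-1}$ on near pairs. On far pairs we have $|m(k)-m(l)|\lesssim\langle k\rangle^r+\langle l\rangle^r\lesssim\langle k-l\rangle^r$.

In particular, on all pairs,

$$|\langle k\rangle^r-\langle l\rangle^r|\lesssim\langle k-l\rangle^\delta\langle l\rangle^{-\delta}\big(\langle k\rangle^r+\langle l\rangle^r\big).$$

The left side of (B.4) is therefore bounded by a constant times

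$$\|\Lambda^\delta f^\sharp\,\Lambda^{-\delta}h^\sharp\|_{r-1}+\|\Lambda^\delta f^\sharp\,\Lambda^{r-\delta}h^\sharp\|_{-1}.$$

Since $\rho-\delta>3/2$ and $|r-1|\le\rho-\delta$, estimate (B.1) with $\rho-\delta$ in place of $\rho$ proves (B.4).

For (B.5), the kernel $|\langle k\rangle^r-\langle l\rangle^r|\langle k\rangle^r$ is at most $C\langle k-l\rangle^\delta\langle l\rangle^{r+1-\delta}\langle k\rangle^{r-1}$ on near pairs, and at most $C\langle k-l\rangle^r\langle k\rangle^r$ on far pairs. For (B.6), the kernel $|m(k)-m(l)|\,|l|$ is at most $C\langle k-l\rangle\langle l\rangle^r$ on near pairs, and at most $C\langle k-l\rangle^{\rho+1}\langle l\rangle^{r-\rho}$ on far pairs. Both estimates now follow from Young's convolution inequality. We place the factor at frequency $k-l$ in $\ell^1$ on near pairs, and the factor at frequency $l$ in $\ell^1$ on far pairs. ∎
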